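\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{recollect}[thm]{Recollection}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{exIntro}{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\underline{\mathcal{C}}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\uMap}{\underline{\mathrm{Map}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\id}{\mathrm{id}}
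\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\const}{\operatorname{const}}

\title{Parametrised semiadditivity:\\ spheres, pinch maps, and transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hilman and Linskens that, over an atomic orbital category, invertibility of the parametrised spheres forces parametrised semiadditivity. We collapse a subcomplex of a subdivided simplex and use the resulting transfer to write down the inverse of the norm map. The proof uses neither functor calculus nor induction, and it removes the finiteness hypothesis on the base. We also show that the original statement needs two conditions on the base: one to be well posed, and one to be true. Our proof covers every base for which it is both.
\end{abstract}

\tableofcontents

\section{Introduction}

Inverting the circle makes finite sums agree with finite products, and the reason is elementary: a circle can be pinched, so maps out of a suspension can be added. For a finite group, the analogous phenomenon is Wirthm\"uller's isomorphism \cite{Wir74} between induction and coinduction, which appears once the representation spheres are inverted. Nardin \cite{Nar16} formulated this property for categories parametrised over any atomic orbital category $\T$. He calls a pointed $\T$--category \textit{$\T$--semiadditive} if the norm map $w_!\to w_*$ is an equivalence for every map $w$ of finite $\T$--sets.

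Hilman and Linskens \cite{HL24} attach to $w$ a suspension functor $\Sigma^w$, defined as a colimit over the cube $w_*\underline{\Delta}^1$ with its final vertex removed. Their main theorem on spheres \cite[Thm.~B and Thm.~3.4.16]{HL24} asserts that a pointed, parametrised bicomplete $\T$--category is $\T$--semiadditive provided that $\T$ is \textit{locally short} (its slices have finite length), each $\Sigma^w$ is fully faithful, and each right adjoint $\Omega^w$ preserves sequential colimits. Taking their lead from Dotto--Moi \cite{DM16}, they build a Goodwillie calculus for parametrised posets, use its approximation theorem to show that the identity functor is excisive, analyse indexed products of cocartesian cubes, and finish by induction on length. We know of no other proof in this generality, and this is the result invoked in the recent work \cite{HJS26}.

In this article we show that the elementary reason is still the right one: the parametrised spheres can be pinched.

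\paragraph{Spheres and semiadditivity}

Two conditions on the base are used implicitly in \cite{HL24}.
\begin{enumerate}
\item[(N)] For all maps $W\to V\leftarrow U$ in $\T$, the finite $\T$--set $W\times_VU$ is nonempty.
\item[(M)] Every monomorphism in $\T$ is an equivalence.
\end{enumerate}
Both hold for orbit categories of finite groups; see Example~\ref{ex:bases} for further cases.

\begin{alphThm}[cf.\ Theorem~\ref{thm:main}]\label{thm:A}
Let $\T$ be an atomic orbital category satisfying \textup{(N)} and \textup{(M)}, and let $\C$ be a pointed, parametrised bicomplete $\T$--category. If $\Sigma^w$ is fully faithful on $\C$, then the norm $w_!\to w_*$ is an equivalence. In particular, if every $\Sigma^w$ is fully faithful, then $\C$ is $\T$--semiadditive.
\end{alphThm}

Local shortness and the hypothesis on $\Omega^w$ have disappeared, and the theorem applies to one map $w$ at a time. Conditions (N) and (M), however, cannot be omitted. As printed, \cite[Thm.~B]{HL24} is false.

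\begin{exIntro}
Let $\T$ be the poset $\{m\colon 0\to1\}$, which is locally short and atomic orbital. Let $\C(1)$ be the category of arrows of spectra, let $\C(0)=\Sp$, and let $m^*$ take an arrow to its target. This $\T$--category is pointed and parametrised bicomplete. A product of two orbits is again an orbit, so every parametrised cube is constant and every $\Sigma^w$ is an iterated ordinary suspension, hence an equivalence. But $m_!Y=(0\to Y)$ and $m_*Y=(\id\colon Y\to Y)$ are not equivalent for $Y\neq0$.
\end{exIntro}

The step that fails here is \cite[Obs.~3.3.5]{HL24}, which needs the singletons of a cube to avoid its final vertex. In the fibre of $m_*\underline\Delta^1$ over $0$, the singleton is the final vertex. The example is typical.

\begin{alphThm}[cf.\ Appendix~\ref{sec:sharp}]\label{thm:B}
Let $\T$ be an atomic orbital category.
\begin{enumerate}[label=\textup{(\arabic*)}]
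\item The punctured cubes used to define the functors $\Sigma^w$ are all parametrised categories if and only if \textup{(N)} holds.
\item If \textup{(N)} holds and \textup{(M)} fails, then there is a pointed, parametrised bicomplete $\T$--category on which every $\Sigma^w$ is an equivalence but which is not $\T$--semiadditive.
\end{enumerate}
\end{alphThm}

Thus Theorem~\ref{thm:A} proves the theorem of Hilman and Linskens over every base for which it is well posed and true. Their approximation theorem \cite[Thm.~A]{HL24} is bypassed, and we do not reprove it.

\paragraph{Pinch maps and transfers}

For $w\colon W\to V$, the functor $\Sigma^w$ is the tensor with a sphere $S^w$, which is fibrewise a barycentrically subdivided simplex modulo its boundary. The points of $W$ are among the vertices of this simplex. Collapsing the complement of their open stars gives a map $S^w\to W_+\wedge S^w$. If $\Sigma^w$ is fully faithful, this map lets us sum $W$--indexed families of morphisms, and the inverse of the norm is given by the familiar formula $\sum_{i\in W}\iota_i\pi_i$.

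Both ideas have classical sources. For a finite group, our collapse is a simplicial form of the Pontryagin--Thom map in the standard proofs of Wirthm\"uller's theorem \cite{LMS86,May03}; see \cite{Cno23} for a treatment in parametrised language. The formula for the inverse comes from the textbook argument for biproducts \cite[\S VIII.2]{Mac98}. Formal criteria of the same kind appear in \cite{FHM03} and in the theory of ambidexterity \cite{HoL13,Har20,CSY22}. What we add is that the collapse needs no manifolds: it already exists on the posets of \cite{HL24}.

\paragraph*{Structural overview}

In \S\ref{sec:transfers} we show, over any atomic orbital base, how a pinch map inverts the norm. In \S\ref{sec:spheres} we construct a pinch map on $S^w$ and deduce Theorem~\ref{thm:A}. Appendix~\ref{sec:sharp} proves Theorem~\ref{thm:B} and is not needed for the rest.

\subsection{Background, notations, and conventions}

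Categories are $\infty$--categories. We use the basic theory of parametrised colimits and Kan extensions \cite{Sha23}, and we take only definitions from \cite{HL24}.

The base $\T$ is always \textit{atomic orbital}: its finite coproduct completion $\Fin_\T$ has pullbacks, and if a composite $U\to Z\to U$ in $\T$ is an equivalence, then so are both maps. Objects of $\T$ are called \textit{orbits}. A $\T$--category or $\T$--space is a presheaf of categories or spaces on $\T$, extended to $\Fin_\T$ by sending coproducts to products. A $\T$--category is \textit{parametrised bicomplete} if it has fibrewise small limits and colimits and its restriction functors $w^*$ have adjoints $w_!\dashv w^*\dashv w_*$ satisfying basechange.

Throughout, $\C$ is a pointed, parametrised bicomplete $\T$--category, and $w\colon W\to V$ is a map in $\Fin_\T$ with $V$ an orbit and $W$ nonempty. It is enough to consider such maps, because norms are computed one orbit of $V$ at a time and the case $W=\varnothing$ is pointedness. When $w$ is fixed we replace $\T$ by $\T_{/V}$, so that $V$ is final. We write $p,q\colon W\times W\to W$ for the first and second projections and $\delta$ for the diagonal.

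For $A\in\Fin_\T$ and $X,Y\in\C(A)$, let $\uMap(X,Y)$ be the mapping $\T_{/A}$--space, pointed by the zero map. For $B\to A$, let $[X,Y]_B$ be the set of homotopy classes of maps between the restrictions of $X$ and $Y$ to $B$. Restriction of $\T$--spaces, and of objects and maps of $\C(V)$, is often left implicit.

\section{Transfers on mapping spaces}\label{sec:transfers}

We define pinch maps and their transfers in \S\ref{subsec:pinch} and use them to invert the norm in \S\ref{subsec:norm}. Conditions (N) and (M) play no role in this section.

\subsection{Pinch maps}\label{subsec:pinch}

\begin{obs}[Points of $W$]\label{obs:points}
For an orbit $U$, let $O(U)$ be the set of orbits of $U\times W$. A map $U\to W$ is a section of $U\times W\to U$. By atomicity, an orbit of $U\times W$ has a section exactly when it maps to $U$ by an equivalence, and then its space of sections is contractible. Hence $W(U)=\Map(U,W)$ is a set, which we regard as a subset of $O(U)$.

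For the same reason, the diagonal of any map in $\Fin_\T$ is the inclusion of a summand. Collapsing the complement of $\delta$ gives a map $d\colon w^*W_+\to S^0$ of pointed $\T_{/W}$--spaces. At an object $(U,i\in W(U))$ of $\T_{/W}$, it sends everything except $i$ to the basepoint.
\end{obs}

\begin{defn}
A \textit{pinch map} on a pointed $\T$--space $S$ is a pointed map $c\colon S\to W_+\wedge S$ such that the composite
\[
w^*S\xrightarrow{\;w^*c\;}w^*W_+\wedge w^*S\xrightarrow{\;d\wedge\id\;}w^*S
\]
is homotopic to the identity.
\end{defn}

\begin{recollect}[Tensors]\label{rec:tensor}
For a pointed $\T$--space $S$, let $S\otimes X$ be the cofibre of the map from $X$ to the colimit of the constant $S$--indexed diagram at $X$. This defines a $\T$--functor $S\otimes-\colon\C\to\C$, characterised by
\[
\uMap(S\otimes X,Y)\simeq\uMap_*\big(S,\uMap(X,Y)\big).
\]
If $J$ is a small $\T$--category, then a map $\const X\to\const Y$ of $J$--diagrams is a functor $J\to\uMap(X,Y)$, or equivalently a map out of the fibrewise classifying space $|J|$. So the colimit of $\const X$ over $J$ is $|J|_+\otimes X$.
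\end{recollect}

\begin{lem}[Transfers]\label{lem:transfer}
Suppose that $S$ has a pinch map and that $S\otimes-$ is fully faithful. Then for $A\in\Fin_\T$ and $X,Y\in\C(A)$ there are maps
\[
\textstyle\int\colon[X,Y]_{A\times W}\longrightarrow[X,Y]_A
\]
with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item They commute with restriction along maps $A'\to A$.
\item For $g\colon X'\to X$ and $h\colon Y\to Y'$ in $\C(A)$, we have $h\circ(\int f)\circ g=\int(h\circ f\circ g)$, where on the right $g$ and $h$ are restricted to $A\times W$.
\item If $A=W$ and $f$ is zero on the complement of the diagonal, then $\int f=\delta^*f$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $H=\uMap(X,S\otimes Y)$. Full faithfulness gives pointed equivalences
\[
\uMap(X,Y)\simeq\uMap(S\otimes X,S\otimes Y)\simeq\uMap_*(S,H),
\]
natural in $X$ and $Y$ and compatible with restriction. Evaluating at $A\times W$ and at $A$ gives
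\[
[X,Y]_{A\times W}\cong[W_+\wedge S,H]_*,\qquad [X,Y]_A\cong[S,H]_*,
\]
where $[-,-]_*$ denotes homotopy classes of maps of pointed $\T_{/A}$--spaces. Define $\int$ to be precomposition with $c$. Property (a) holds because every ingredient is compatible with restriction. Property (b) holds because $g$ and $h$ act by postcomposition with a map out of $H$. In (c), the hypothesis says that $f\colon w^*W_+\wedge w^*S\to H$ is homotopic to $\delta^*f\circ(d\wedge\id)$. Hence $\int f=\delta^*f\circ(d\wedge\id)\circ w^*c=\delta^*f$.
\end{proof}

\subsection{Inverting the norm}\label{subsec:norm}

\begin{recollect}[Norms]
For $Y\in\C(W)$, let $\iota\colon Y\to w^*w_!Y$ be the unit and $\pi\colon w^*w_*Y\to Y$ the counit. The norm $\Nm\colon w_!Y\to w_*Y$ is adjoint to the map $w^*w_!Y\simeq p_!q^*Y\to Y$ which collapses the off-diagonal summand \cite[Cons.~5.2]{Nar16}, \cite[Cons.~4.3.8]{CLL23}. In other words, its \textit{matrix}
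\[
M=p^*\pi\circ\Nm\circ q^*\iota\colon\; q^*Y\longrightarrow p^*Y
\]
is the identity on the diagonal of $W\times W$ and zero on the complement. Swapping the factors, the same is true of $M'=q^*\pi\circ\Nm\circ p^*\iota$.
\end{recollect}

\begin{prop}\label{prop:norm}
Suppose that $S$ has a pinch map and that $S\otimes-$ is fully faithful. Then $\Nm\colon w_!Y\to w_*Y$ is an equivalence for every $Y\in\C(W)$.
\end{prop}

\begin{proof}
The composite $\iota\circ\pi$ lies in $[w_*Y,w_!Y]_W$, so we may define
\[
\textstyle s=\int(\iota\circ\pi)\in[w_*Y,w_!Y]_V.
\]
By Lemma~\ref{lem:transfer}(a) we have $w^*s=\int(q^*\iota\circ q^*\pi)$. Parts (b) and (c) then give
\begin{align*}
\pi\circ w^*(\Nm\circ s)&=\textstyle\int(p^*\pi\circ\Nm\circ q^*\iota\circ q^*\pi)=\int(M\circ q^*\pi)=\pi,\\
w^*(s\circ\Nm)\circ\iota&=\textstyle\int(q^*\iota\circ q^*\pi\circ\Nm\circ p^*\iota)=\int(q^*\iota\circ M')=\iota.
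\end{align*}
By the adjunction $w^*\dashv w_*$, the first line says that $\Nm\circ s\simeq\id$. By the adjunction $w_!\dashv w^*$, the second says that $s\circ\Nm\simeq\id$.
\end{proof}

\section{Pinching the parametrised spheres}\label{sec:spheres}

We identify $\Sigma^w$ with the tensor by an explicit sphere in \S\ref{subsec:cubes}, pinch this sphere in \S\ref{subsec:collapse}, and prove Theorem~\ref{thm:A} in \S\ref{subsec:main}. We assume (N) throughout, and (M) from \S\ref{subsec:collapse} onwards. Both conditions pass to slices of $\T$.

\subsection{Cubes and suspensions}\label{subsec:cubes}

\begin{cons}[Punctured cubes and spheres]\label{cons:sphere}
By (N), each set $O(U)$ is nonempty, and each map of orbits $U'\to U$ induces a surjection $O(U')\to O(U)$. The fibre of the cube $w_*\underline\Delta^1$ at $U$ is $\Fun(O(U),\Delta^1)$. Recording a function by its zero set, we identify this with the poset of subsets of $O(U)$ under reverse inclusion. The initial object is $O(U)$, the final object is $\varnothing$, and restriction is given by taking preimages.

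Taking preimages along a surjection is injective. Hence
\[
P(U)=\{I\subseteq O(U): I\neq\varnothing\},\qquad \partial P(U)=\{I\in P(U): I\neq O(U)\}
\]
define $\T$--subposets of the cube, and $P$ is the cube without its final vertex. Following \cite[Cons.~3.2.2]{HL24}, let $D_X\colon P\to\C$ be the right Kan extension of $X$ along the inclusion of the initial object, and let $\Sigma^wX$ be the colimit of $D_X$. Finally, put
\[
S^w=|P|/|\partial P|.
\]
Thus $S^w(U)$ is the barycentric subdivision of the simplex with vertex set $O(U)$, modulo its boundary. As usual, a quotient by the empty space adds a disjoint basepoint.
\end{cons}

\begin{lem}\label{lem:suspension}
There is an equivalence of $\T$--functors $\Sigma^w\simeq S^w\otimes-$.
\end{lem}

\begin{proof}
Let $j\colon\partial P\to P$ be the inclusion. No object of $\partial P$ maps to the initial object, even after restriction. By the pointwise formulas for Kan extensions, $D_X$ is therefore $X$ at the initial object and $0$ on $\partial P$, while $j_!\const X$ is $0$ at the initial object and $X$ on $\partial P$. So the cofibre of the counit $j_!\const X\to\const X$ is $X$ at the initial object and $0$ on $\partial P$, and its canonical map to $D_X$ is an equivalence. Taking colimits and using Recollection~\ref{rec:tensor}, we find that $\Sigma^wX$ is the cofibre of $|\partial P|_+\otimes X\to|P|_+\otimes X$, which is $S^w\otimes X$. Each step is natural in $X$ and compatible with restriction.
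\end{proof}

\subsection{The collapse}\label{subsec:collapse}

If $i\in W(U)$ restricts to $i'\in W(U')$, then the preimage of $\{i\}$ in $O(U')$ is $\{i'\}$. Condition (M) is used only to prove the following converse.

\begin{lem}\label{lem:detect}
Let $U'\to U$ be a map of orbits and $I\subseteq O(U)$. If the preimage of $I$ is $\{i'\}$ for some $i'\in W(U')$, then $I=\{i\}$ for some $i\in W(U)$.
\end{lem}

\begin{proof}
Since $O(U')\to O(U)$ is surjective, $I$ consists of a single orbit $Z$, and by hypothesis $Z\times_UU'\to U'$ is an equivalence. The complement of the diagonal in $Z\times_UZ$ therefore becomes empty after basechange to $U'$, so it is empty by (N). Thus $Z\to U$ is a monomorphism, hence an equivalence by (M).
\end{proof}

\begin{prop}\label{prop:pinch}
The sphere $S^w$ has a pinch map.
\end{prop}

\begin{proof}
The presheaves $W$, $P$, and $\partial P$ factor through the homotopy category of $\T$. We may therefore work with strict presheaves of pointed simplicial sets, modelling $|-|$ by the nerve. The simplices of $S^w(U)$ other than the basepoint are then the chains
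\[
O(U)=I_0\supseteq I_1\supseteq\dots\supseteq I_n\neq\varnothing.
\]
For $i\in W(U)$, let $K_i\subseteq S^w(U)$ be the subcomplex consisting of the basepoint and the chains in which $\{i\}$ does not occur. Since taking preimages is injective, the quotient maps
\[
k_i\colon S^w(U)\longrightarrow S^w(U)/K_i
\]
are natural in $(U,i)$, and so define a map $k$ of pointed $\T_{/W}$--spaces.

We claim that $k$ is an equivalence, for which it suffices that each $K_i$ be weakly contractible. If $O(U)=\{i\}$, then $K_i$ is a point. Otherwise $K_i=|P_i|/|\partial P_i|$, where $P_i$ and $\partial P_i$ are obtained from $P(U)$ and $\partial P(U)$ by deleting the element $\{i\}$. The poset $P_i$ has the initial object $O(U)$. The poset $\partial P_i$ is contracted by the natural zigzag
\[
I\;\supseteq\; I\setminus\{i\}\;\subseteq\; O(U)\setminus\{i\}.
\]
This proves the claim.

Now let $R(U)$ be the quotient of $S^w(U)$ by the chains in which no $\{i\}$ with $i\in W(U)$ occurs. By Lemma~\ref{lem:detect}, these chains are closed under restriction, so we have a quotient map $a\colon S^w\to R$ of pointed $\T$--spaces. Two different singletons never occur in the same chain, and so
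\[
R(U)=\bigvee_{i\in W(U)}S^w(U)/K_i.
\]
By the claim, the wedge of the maps $k_i$ is an equivalence $b\colon W_+\wedge S^w\to R$. Define
\[
c=b^{-1}\circ a\colon\; S^w\longrightarrow W_+\wedge S^w.
\]
To check that $c$ is a pinch map, let $e$ be the map of pointed $\T_{/W}$--spaces which at $(U,i)$ projects $R(U)$ onto its $i$--th summand. By construction, $e\circ w^*a=k$ and $e\circ w^*b=k\circ(d\wedge\id)$. Hence
\[
k\circ(d\wedge\id)\circ w^*c\;\simeq\; e\circ w^*(b\circ c)\;\simeq\; e\circ w^*a\;=\;k,
\]
and we may cancel the equivalence $k$.
\end{proof}

\subsection{Semiadditivity and stability}\label{subsec:main}

We can now prove Theorem~\ref{thm:A}.

\begin{thm}\label{thm:main}
Let $\T$ be an atomic orbital category satisfying \textup{(N)} and \textup{(M)}, and let $\C$ be a pointed, parametrised bicomplete $\T$--category. If the $\T_{/V}$--functor $\Sigma^w$ is fully faithful, then the norm $w_!\to w_*$ is an equivalence. If this holds for every $w$, then $\C$ is $\T$--semiadditive.
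\end{thm}

\begin{proof}
The functor $S^w\otimes-$ is fully faithful by Lemma~\ref{lem:suspension}, and $S^w$ has a pinch map by Proposition~\ref{prop:pinch}. Apply Proposition~\ref{prop:norm}. The hypothesis is stable under basechange, so the conclusion holds for every basechange of $w$ as well.
\end{proof}

This also gives the implication from spheres to stability in \cite[Thm.~C]{HL24}.

\begin{cor}
In the situation of Theorem~\ref{thm:main}, if every $\Sigma^w$ is an equivalence, then $\C$ is $\T$--stable, that is, $\T$--semiadditive and fibrewise stable.
\end{cor}

\begin{proof}
For a fold map $w\colon V\sqcup V\to V$, the sphere $S^w$ is constant at $S^1$. So suspension is an equivalence on each fibre, and the fibres are stable by \cite[Cor.~1.4.2.27]{Lur17}.
\end{proof}

\begin{example}\label{ex:bases}
Conditions (N) and (M) hold for the orbit category of a finite group, for the proper orbit category of a discrete group, and for the category of finite connected groupoids and faithful functors. Here (N) holds because sets of double cosets are nonempty, and (M) is seen by mapping in from the orbit corresponding to the trivial group.

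They also hold for the category $\mathrm{Epi}$ of finite sets and surjections, and for the category $\mathrm{Vect}^{\mathbf k}$ of finite-dimensional vector spaces over a finite field and surjections. Indeed, an ordinary fibre product of surjections surjects onto both factors, and the two projections of the kernel pair of a non-injective surjection are distinct. These last two bases are not locally short, so they lie outside the scope of \cite{HL24}.
\end{example}

\begin{rmk}[Truncated bases]
The list in \cite[Ex.~3.4.11]{HL24} also contains the full subcategories $\mathrm{Epi}_d$ and $\mathrm{Vect}^{\mathbf k}_d$ of objects of size, respectively dimension, at most $d$. These can violate our conditions. The category $\mathrm{Vect}^{\mathbb F_2}_1$ is the poset from the introduction. In $\mathrm{Epi}_3$, the two surjections onto a two-element set with fibre sizes $(2,1)$ and $(1,2)$ have empty pullback.

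Over such bases the theorem is repaired by using the spheres of the untruncated category. Let $\T\subseteq\T'$ be a full inclusion of atomic orbital categories, where $\T'$ satisfies (N) and (M), and let $w$ be a map in $\Fin_\T$. Restriction of presheaves along $\T_{/V}\subseteq\T'_{/V}$ preserves $W$, smash products, and the map $d$ of Observation~\ref{obs:points}. It therefore preserves pinch maps. By Propositions~\ref{prop:pinch} and~\ref{prop:norm}, Theorem~\ref{thm:main} holds over $\T$ with $\Sigma^w$ taken to be the tensor with the restriction of the sphere $S^w$ of $\T'$.
\end{rmk}

\appendix

\section{Necessity of the conditions on the base}\label{sec:sharp}

In this appendix $\T$ is an arbitrary atomic orbital category.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) If (N) holds, the punctured cubes are parametrised posets by Construction~\ref{cons:sphere}. Suppose instead that $w\colon W\to V$ and $U\to V$ are maps of orbits with empty pullback. The fibre of $w_*\underline\Delta^1$ at $U$ is then a single point, so the initial object restricts there to the final object. Hence no parametrised subcategory of the cube contains the initial object and omits the final object in every fibre.

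(2) Let $m\colon U_0\to U_1$ be a monomorphism in $\T$ which is not an equivalence, and regard it as a functor $\Delta^1\to\T$. For $A\in\Fin_\T$, put
\[
E_A=\Delta^1\times_\T\T_{/A},\qquad \C(A)=\Fun(E_A\op,\Sp).
\]
For $\T=\Delta^1$ this is the example from the introduction. The functor $A\mapsto E_A$ preserves finite coproducts and pullbacks, and it takes every map to a right fibration. The restriction functors of $\C$ have both adjoints, given by Kan extension, and the left adjoints are computed as colimits over the fibres of these right fibrations. So the left adjoints satisfy basechange, and by adjunction so do the right adjoints. Thus $\C$ is parametrised bicomplete, with stable presentable fibres.

We first show that every $\Sigma^w$ is an equivalence. For a pointed $\T_{/A}$--space $K$ and $X\in\C(A)$, the tensor $K\otimes X$ is the pointwise smash product of $X$ with the restriction of $K$ to $E_A$. Indeed, both constructions preserve colimits in $K$, and by the formula for the left adjoints they agree naturally on the generators $K=B_+$ with $B\in\T_{/A}$. By Lemma~\ref{lem:suspension}, which uses only (N), it suffices to show that $S^w$ restricts to a local system of spheres on $E_A$ for each $A\to V$. This follows if, for every map $U_1\to V$, the map $O(U_0)\to O(U_1)$ induced by $m$ is a bijection.

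So let $Z\in O(U_1)$. The map $Z\times_{U_1}U_0\to Z$ is a monomorphism, and its source is nonempty by (N). Two distinct orbits of the source would have empty pullback over $Z$, contradicting (N). Hence $Z$ has exactly one preimage, as required.

Finally, let $\mathbb S\in\C(U_0)$ be constant at the sphere spectrum, and let $x=(1,\id_{U_1})\in E_{U_1}$. By atomicity $m$ has no section, so the fibre of $E_{U_0}\to E_{U_1}$ over $x$ is empty and $(m_!\mathbb S)(x)=0$. On the other hand, $(m_*\mathbb S)(x)$ is the limit of $\mathbb S$ over the opposite of
\[
(E_{U_1})_{/x}\times_{E_{U_1}}E_{U_0}.
\]
This category maps to $\Delta^1$. Its fibre over $1$ is $\Map_{/U_1}(U_1,U_0)=\varnothing$, and its fibre over $0$ is $\Map_{/U_1}(U_0,U_0)$, which is contractible because $m$ is a monomorphism. So $(m_*\mathbb S)(x)$ is the sphere spectrum. Therefore $m_!\mathbb S\not\simeq m_*\mathbb S$, and $\C$ is not $\T$--semiadditive.
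\end{proof}

\end{document}
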